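\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
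\newcommand{\good}{\mu^{\mathrm g}}
\newcommand{\bad}{\mu^{\mathrm b}}

\title{The Exact Exponent for Square-Difference-Free Sets\\ in Real Cyclotomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The largest subset of $\{1,\ldots,N\}$ with no nonzero square difference has, for large $N$, at least $N^{0.7527}$ elements by a construction of Krachun, and at most $N^{1-c}$ elements by a recent preprint of OpenAI. Ruzsa asked whether this quantity has a growth exponent at all. As far as we know, the exponent has not been determined in the ring of integers of any number field.

We determine it for infinitely many fields. Let $K=\mathbb Q(\cos(2\pi/\ell))$, of degree $r=(\ell-1)/2$, and let $D_K(X)$ be the largest size of a square-difference-free set of integers of $K$ with all conjugates in $[-X,X]$. For all but $O(\log^2x)$ primes $\ell\leq x$ we prove that
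\[
 \lim_{X\to\infty}\frac{\log D_K(X)}{\log (X^r)}=1-\frac1r .
\]
The same holds for every totally real field in which $2$ is unramified and prime ideals of small norm are sufficiently scarce.
\end{abstract}

\section{Introduction}

Call a subset of a ring \emph{square-difference-free} if no two of its elements differ by a nonzero square, and let $D(N)$ be the largest size of such a subset of $\{1,\ldots,N\}$. The estimate $D(N)=o(N)$ is the theorem of Furstenberg and S\'ark\"ozy~\cite{Fur,Sar}. After a long series of improvements, Green and Sawhney~\cite{GS} saved a factor $\exp(-c\sqrt{\log N})$. Fan and Lott~\cite{FL} went slightly further and showed that nonnegative trigonometric polynomials cannot give a power saving. A bound $D(N)\ll N^{1-c}$, with an extremely small $c>0$, is the subject of a recent preprint of OpenAI~\cite{OAI}.

In the other direction, Ruzsa~\cite{Ruz} reached the exponent $0.7330\ldots$ by restricting digits, and Beigel--Gasarch~\cite{BG} and Lewko~\cite{Lew} raised it to $0.7334\ldots$. Krachun~\cite{Kra} obtained $0.7527\ldots$ with a new idea: at each of several primes he finds a rank that moves monotonically along square differences, and he pays only once, for the sum of the ranks. Further improvements have been announced; see the introduction of~\cite{FL}. The upper and lower bounds remain far apart. Even Ruzsa's question~\cite[Section~4]{Ruz} whether $\log D(N)/\log N$ converges, recalled recently in~\cite{FLMMR}, is open.

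The problem makes sense in any number field; see~\cite{PS}. Let $K$ be totally real of degree $r$, with ring of integers $\OO$. We embed $K$ in $\R^r$, write $\Nm$ for the norm, and let $D_K(X)$ be the largest size of a square-difference-free subset of $\OO\cap[-X,X]^r$. Each real embedding is a rank in the above sense, and their sum is the trace. A nonzero square has positive trace, so the integers of trace zero show that
\begin{equation}\label{eq:lower}
 D_K(X)\gg_K X^{r-1}.
\end{equation}
This example was used by Pohoata~\cite{Poh} for the minimal distance problem. Our main result says that in many fields it cannot be beaten by any power of $X$. In these fields the limit in Ruzsa's question therefore exists, and summing the ranks is an optimal construction.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $K$ be a totally real field of degree $r$ in which $2$ is unramified, and suppose that its prime ideals satisfy
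\begin{equation}\label{eq:hyp}
 \sum_{\fp\mid2}\Nm\fp^{-1/4}+\sum_{\fp\nmid2}\Nm\fp^{-3}\leq\delta .
\end{equation}
Then, for all $X\geq1$ and $\varepsilon>0$,
\[
 X^{r-1}\ll_K D_K(X)\ll_{K,\varepsilon}X^{r-1+\varepsilon}.
\]
The hypotheses hold for $K=\mathbb Q(\cos(2\pi/\ell))$ for all but $O(\log^2x)$ primes $\ell\leq x$.
\end{theorem}

Condition \eqref{eq:hyp} forces $r$ to be very large, and we obtain no new bound for $K=\mathbb Q$.

We work in the framework of~\cite{OAI}. From there we take the reflection-positive laws on $d$-tuples at odd primes, the signed lifts, the seminorm, and the inclusion--exclusion over exceptional measures; we prove the versions that we need. The argument of~\cite{OAI} gains a fixed proportion at each scale and finally takes a $d$-th root, where $d$ is enormous. The main new point is an induction in which $d$ costs nothing in the exponent. We cut a box into chains of smaller boxes, as in Sperner theory, and show that along a chain the $d$-th power of the seminorm is subadditive up to an absolute constant, however long the chain is. This is combined with an induction hypothesis that is linear in the density. We also need tuple laws at the primes above $2$, and error terms whose exponents do not depend on $r$.

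Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} comments on its hypotheses and on the relation to Krachun's exponent.

\section{The upper bound}\label{sec:proof}

Throughout this section $K$ satisfies the hypotheses of Theorem~\ref{thm:main}, with $\delta$ sufficiently small. Averages $\E$ are uniform. Put
\[
 W=(\Z/40\Z)^{121},\qquad d=|W|,\qquad \sigma=10^{-6}/d .
\]
We call the coordinates of $W$ \emph{blocks}. Let $\tau(x)=x+2(-1)^x$ on $\Z/40\Z$, and let $\tau$ act on $W$ in all blocks simultaneously. Its orbits have length $20$.

\begin{definition}
A \emph{cut} consists of a block $b$ and a residue $c$. Its reflection $\theta$ replaces $v_b$ by $2c-1-v_b$, and exchanges $W_+=\{v:v_b\in c+\{0,\ldots,19\}\}$ with its complement $W_-$. For a finite set $R$, a measure $\nu$ on $R^W$ is \emph{reflection positive} if, for every cut, it is invariant under $\theta$ and
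\[
 \mathcal B_\nu(F):=\int F(z)F(z\circ\theta)\,d\nu(z)\geq0
\]
for every real function $F$ depending only on $(z_v)_{v\in W_+}$.
\end{definition}

The reflections commute with $\tau$ and generate a transitive group. Every cut divides every $\tau$-orbit into two arcs of $10$ sites. Products of reflection-positive measures are reflection positive, since tensor products of positive semidefinite matrices are positive semidefinite. If $\pi$ is a map defined on $W$, its \emph{folds} $\pi^\pm$ agree with $\pi$ on $W_\pm$ and with $\pi\circ\theta$ on $W_\mp$. For $\Lambda(\pi)=\int\prod_vg_{\pi(v)}(z_v)\,d\nu$ with $\nu$ reflection positive, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fold}
 \Lambda(\pi)^2\leq\Lambda(\pi^+)\Lambda(\pi^-).
\end{equation}
The following consequence is classical; see~\cite{FILS}.

\begin{lemma}[Chessboard inequality]\label{lem:chess}
Let $\nu$ be reflection positive, and put $\|g\|=(\int\prod_vg(z_v)\,d\nu)^{1/d}$ for real $g$. Then $|\int\prod_vg_v(z_v)\,d\nu|\leq\prod_v\|g_v\|$. In particular, $\|\cdot\|$ is a seminorm.
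\end{lemma}

\begin{proof}
By homogeneity it suffices to bound the integral by $1$ when all $\|g_v\|\leq1$. Choose $\pi:W\to W$ maximising $|\Lambda(\pi)|$. By \eqref{eq:fold}, its folds are also maximisers. If $k$ consecutive layers of $\pi$ in the direction of some block coincide, a fold at the end of this run makes $\min(2k,40)$ layers coincide. Treating the blocks in turn, we reach a constant maximiser, whose value is at most $1$. The triangle inequality follows by expanding $\|g+g'\|^d$.
\end{proof}

Put $\fp^*=\fp$ if $\fp\nmid2$ and $\fp^*=\fp^3$ if $\fp\mid2$, and extend this notation multiplicatively to squarefree ideals. Let $R_\fp=\OO/\fp^*$. By Hensel's lemma, a unit of the completion $\OO_\fp$ is a square if and only if it is a square in $R_\fp$. Let $E_\fp$ be the density, with respect to uniform measure on $R_\fp$, of the uniform probability measure on the squares of units.

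For odd primes the next lemma is the construction of~\cite[Sections~2 and~3]{OAI}, with a different index set.

\begin{lemma}[Local tuple laws]\label{lem:local}
For every prime $\fp$, of norm $q$, there is a reflection-positive probability measure $\mu_\fp=\good_\fp+\bad_\fp$ on $R_\fp^W$, where both parts are nonnegative, such that the following hold.
\begin{enumerate}
\item[(i)] Both parts are invariant under the simultaneous maps $z_v\mapsto u^2z_v+y$ with $u$ a unit. In particular, their one-site marginals are uniform.
\item[(ii)] On the support of $\good_\fp$, every $z_{\tau v}-z_v$ is the square of a unit.
\item[(iii)] The mass $\eta_\fp$ of $\bad_\fp$ is at most $q^{-6}$ if $\fp\nmid2$, and is $O(q^{-1/2})$, with an absolute constant, if $\fp\mid2$.
\item[(iv)] Let $\fp\nmid2$, and let $\kappa$ be $\mu_\fp$ or $\good_\fp/(1-\eta_\fp)$. If $\E g=0$ and $F$ does not depend on $z_v$, then
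\[
 \Bigl|\int g(z_v)F(z)\,d\kappa\Bigr|\leq q^{-1/30}\|g\|_2\|F\|_{L^2(\kappa)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and $q$ is large by \eqref{eq:hyp}.

\emph{A strictly positive weight.} For a set $S$ of blocks, an integer $m\leq d$ and $j\in\{1,\ldots,m\}^W$, let
\[
 w_S(j)=\exp\Bigl(\sum_{\{v,v'\}}J(k)\one_{j_v=j_{v'}}\Bigr),\qquad J(k)=\frac1k+\frac1{40-k}.
\]
The sum is over pairs that differ in exactly one block, this block lying in $S$, and $k\in\{1,\ldots,39\}$ is their difference in that block. This weight is invariant under reflections. At a cut in a block outside $S$ it factors over the two halves. At a cut in a block of $S$, the interaction across the cut on each line has matrix $(J(x+y+1))_{0\leq x,y<20}$. This is the sum of a Hilbert matrix and its reversal, so it is positive definite. Hence, up to positive factors depending on each half, $w_S$ equals $\exp\langle\phi(j|_{W_+}),\phi(j\circ\theta|_{W_+})\rangle$ for an injective map $\phi$ into a Euclidean space. The kernel $e^{\langle x,y\rangle}$ is strictly positive definite on distinct points. At such a cut we therefore have
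\begin{equation}\label{eq:strict}
 \E_j\,w_S(j)F(j)F(j\circ\theta)\gg\E_jF(j)^2
\end{equation}
whenever $F$ depends only on $j|_{W_+}$.

\emph{Odd primes.} By the bound for Gauss sums, the kernel $\one[y-x\text{ is a nonzero square}]-\frac12$ has operator norm $O(q^{-1/2})$ on $L^2(\mathbb F_q)$. Consider a fixed digraph with $e$ edges, no loops and at most one edge on each pair. Replacing its edges by $\frac12$ one at a time, we see that independent uniform labels have nonzero square differences along all edges with probability $2^{-e}+O(q^{-1/2})$. If the digraph is bipartite, view the indicator of this event as a kernel $\mathcal T$ between the labels of the two sides. Expanding $\operatorname{tr}((\mathcal U\mathcal U^*)^2)$ for $\mathcal U=\mathcal T-2^{-e}$ and applying the count to each term, we find that the main terms cancel. Thus
\begin{equation}\label{eq:list}
 \|\mathcal T-2^{-e}\|_{\mathrm{op}}\ll q^{-1/8}.
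\end{equation}

For a set $S$ of at most $61$ blocks, take independent uniform $Y_{u,i}\in\mathbb F_q$, where $u\in(\Z/40\Z)^{S^c}$ and $1\leq i\leq20^{|S|}$. Let $I_S$ be the indicator that $Y_{u',i'}-Y_{u,i}$ is a nonzero square whenever $u'_b=\tau u_b$ for at least $61$ blocks $b\notin S$. These constraints have no loops or opposite edges, because $\tau$ and $\tau^2$ have no fixed points. There are no constraints when $|S|=61$. Choose uniform indices $j_v$, and let $\nu_S$ be the law of $z_v=Y_{v|_{S^c},j_v}$, weighted by $I_Sw_S(j)$. It is invariant under reflections and under the maps in (i). Its mass is $O(1)$, and $\nu_\varnothing$ has mass $\asymp1$.

Let $\mu_\fp$ be the normalisation of $\sum_Sq^{-|S|/10}\nu_S$, and let $\bad_\fp$ be the part with $|S|=61$. Properties (i)--(iii) are immediate.

Fix a cut in block $b$, and let $b\notin S$. If $|S|=61$, the two halves are independent and $\mathcal B_{\nu_S}(F)\geq0$. Otherwise let $I_+$ impose the constraints among the lists on the plus side, and put $\Delta=\E_{Y,j}I_+F^2$. Applying \eqref{eq:list} to the constraints crossing the cut gives $\mathcal B_{\nu_S}(F)\geq-O(q^{-1/8})\Delta$. For $S'=S\cup\{b\}$, inequality \eqref{eq:strict} gives
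\[
 \mathcal B_{\nu_{S'}}(F)\gg\E_{Y,j}I_{S'}F^2\gg\Delta .
\]
For the last step, regard each list for $S'$ as the concatenation of the $20$ plus-side lists for $S$ above it. Then $I_{S'}\geq I_+$, and we keep only those $j$ for which each $v\in W_+$ chooses from its own list. Pairing $S$ with $S'$ proves reflection positivity, since $1/10<1/8$.

In (iv), the terms with $S\neq\varnothing$ have total mass $O(q^{-1/10})$ and uniform marginals, so they contribute $O(q^{-1/20})\|g\|_2\|F\|_{L^2(\kappa)}$. For $S=\varnothing$, let $I_v$ impose the constraints involving $v$. By Weil's bound, $\E_{z_v}I_v$ is either $0$ or $\gg1$. By \eqref{eq:list}, the function $\E_{z_v}g(z_v)I_v$ of the other labels has $L^2$ norm $O(q^{-1/8})\|g\|_2$. Cauchy--Schwarz now bounds this term by $O(q^{-1/8})\|g\|_2\|F\|_{L^2(\kappa)}$.

\emph{Primes above $2$.} Let $\chi$ be an additive character of $R_\fp$ of conductor $\fp^k$, $k\geq1$. If $k=1$, then $\E_m\chi(m^2)=0$, as squaring permutes $\mathbb F_q$. If $k\geq2$, differencing gives $|\E_m\chi(m^2)|^2\leq\E_h\one_{2h\in\fp^k}\leq1/q$, since $\fp$ is unramified. Hence the nontrivial Fourier coefficients of $E_\fp$ are $O(q^{-1/2})$. As $|R_\fp|=q^3$, the $k$-fold convolution of $E_\fp$ is $1+O(1/q)$ for $9\leq k\leq20$.

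Let $\nu_0$ have density $\prod_vE_\fp(z_{\tau v}-z_v)$; its mass is $\asymp1$. Fix a cut, and let $P_+$ be the product of the factors inside $W_+$. The marginal of $\nu_0$ on $W_+$ has density $\asymp P_+$. Let $\widetilde F$ be the average of $FP_+$ over the labels at the interior sites of the arcs. By Cauchy--Schwarz, $\|\widetilde F\|_2^2\ll\int F^2\,d\nu_0$. The crossing edges form a perfect matching between the endpoints of the arcs on the two sides, so their joint kernel is within $O(q^{-1/2})$ of the constant $1$ in operator norm. Therefore
\[
 \mathcal B_{\nu_0}(F)\geq-O(q^{-1/2})\int F^2\,d\nu_0 .
\]
Let $\nu_1$ be the law of $z_v=Y_{j_v}$, where $Y$ has law $\nu_0$ and $j\in W^W$ is weighted by $w_S(j)$, with $S$ the set of all blocks. Using \eqref{eq:strict} and keeping only the choice $j_v=v$ on $W_+$, we get $\mathcal B_{\nu_1}(F)\gg\int F^2\,d\nu_0$. For a suitable constant $C$ we may thus take $\good_\fp$ and $\bad_\fp$ to be $\nu_0$ and $Cq^{-1/2}\nu_1$, divided by their total mass.
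\end{proof}

Write $\Omega=\prod_\fp R_\fp$, $\mu=\bigotimes_\fp\mu_\fp$ and $\good=\bigotimes_\fp\good_\fp$. All our functions on $\Omega$ depend on finitely many coordinates, and $\|\cdot\|$ without a subscript is the seminorm attached to $\mu$. From now on implied constants may depend on $K$, on $\varepsilon$, and on a fixed integer $H$ chosen later.

Distinct points of a coset of a fractional ideal $\fc$ differ by an element of absolute norm at least $\Nm\fc$. In a box with sides $L_1,\ldots,L_r$ their first coordinates are thus at least $\Nm\fc/(L_2\cdots L_r)$ apart, and so
\begin{equation}\label{eq:count}
 \text{the box contains at most }1+L_1\cdots L_r/\Nm\fc\text{ points of the coset.}
\end{equation}
The lattice dual to $\fc$ is $(\fc\fD)^{-1}$, where $\fD$ is the different.

\begin{definition}
A \emph{cell} $C$ consists of a half-open box $B\subset\R^r$ with sides $X_1,\ldots,X_r$ and a coset $x_0+\fa^2\subseteq\OO$, where $\fa$ is a nonzero ideal. Its \emph{volume} is $V=X_1\cdots X_r/\Nm\fa^2$, and we always assume $V\geq1$. Choose a generator $a_\fp$ of each $\fa\OO_\fp$, and send a point $x$ of the coset to $\bar x=((x-x_0)/a_\fp^2)_\fp\in\Omega$. For $A\subseteq B\cap(x_0+\fa^2)$ put $\alpha=|A|/V\leq2$, and for squarefree $\fq$ put
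\[
 G_\fq(z)=\frac1V\sum_{x\in A}\prod_{\fp\mid\fq}\bigl(|R_\fp|\one_{\bar x_\fp=z_\fp}-1\bigr).
\]
A \emph{partial lift} of $A$ is the sum of $G_\fq$ over any family of squarefree ideals of norm at most $V^{1/4}$. The \emph{lift} $G$ is the sum over $\Nm\fq\leq Q:=V^{1/100}$, and $Z(A,C)=\|G\|^d$.
\end{definition}

By Lemma~\ref{lem:local}(i), $Z$ does not depend on the choices of $x_0$ and $a_\fp$. When a set is not contained in a cell, we intersect it with the cell first. The functions $G_\fq$ are orthogonal and $\E G=\alpha$, so Lemma~\ref{lem:chess} gives
\begin{equation}\label{eq:density}
 \alpha^d\leq Z(A,C).
\end{equation}
If $\fd$ is squarefree, $y\in\OO/\fd^*$ and $\ft$ is coprime to $\fd$, let $G^y_\ft$ be $\Nm\fd^*$ times the function $G_\ft$ formed from $A^y=\{x\in A:\bar x\equiv y\bmod\fd^*\}$. Thus
\begin{equation}\label{eq:special}
 \sum_{\fd'\mid\fd}G_{\fd'\ft}(y,\cdot)=G^y_\ft .
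\end{equation}

It is essential that all error terms below carry a full factor $\alpha$.

\begin{lemma}[Moments]\label{lem:moments}
For fixed even $m\geq2$, every partial lift $g$ satisfies $\|g\|_m^m\ll_m\alpha V^\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $V$ is large, since $|G_\fq|\leq\alpha\Nm\fq^*$. Let $\Nm\fd\leq V^{1/4}$, and let $P$ be a sum of functions $G^y_\ft$ over distinct $\ft$ of norm at most $V^{1/4}$. Put $V'=V/\Nm\fd^*$. We claim that
\begin{equation}\label{eq:bessel}
 \|P\|_2^2\ll|A^y|/V'\ll1 .
\end{equation}
The product in the definition of $G_\ft$ is the kernel of an orthogonal projection, so $\|P\|_2^2=V'^{-1}\sum_{x\in A^y}P(\bar x)$. Take a Schwartz function $\Psi\geq\one_B$ with $\int\Psi\ll\prod X_i$ and Fourier support in $\prod[-1/X_i,1/X_i]$. Each product $G^y_\ft G^y_{\ft'}$, restricted to the class $y$, is periodic modulo an ideal of norm $O(V^{3/4}\Nm\fa^2)$. The dual of this ideal meets the Fourier support only at $0$. By Poisson summation, the sum of $\Psi(x)P(\bar x)^2$ over the class $y$ is $O(V'\|P\|_2^2)$. Cauchy--Schwarz and \eqref{eq:count} give \eqref{eq:bessel}.

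Next we use a form of global hypercontractivity; compare~\cite{KLM,GS}. On a finite product space let $T_\rho=\prod_i(\E_i+\rho(1-\E_i))$ and $L_S=\prod_{i\in S}(1-\E_i)$, where $\E_i$ averages the $i$-th variable. For some $\rho=\rho(m)\in(0,1)$, every function $f$ with values in a real Hilbert space satisfies
\begin{equation}\label{eq:hyper}
 \|T_\rho f\|_m^m\leq\sum_S\E_{y_S}\|L_Sf(y_S,\cdot)\|_2^m .
\end{equation}
Indeed, in one variable write $f=c+h$ with $\E h=0$. Taylor's formula gives
\[
 \E|c+\rho h|^m\leq|c|^m+O_m(\rho^2)\bigl(|c|^{m-2}\E|h|^2+\E|h|^m\bigr)\leq\|f\|_2^m+\E|h|^m
\]
for small $\rho$. In general, apply this in the last variable and use induction on both resulting terms, absorbing the last variable into the Hilbert space in the first of them.

An ideal of norm at most $V$ has at most $k=o(\log V)$ distinct prime factors. Inverting \eqref{eq:special} writes $L_Sg(y_S,\cdot)$ as a signed sum of at most $2^k$ functions $P$ as above, so its $L^2$ norm is $O(2^k)$. Also $\sum_S\|L_Sg\|_2^2\leq2^k\|g\|_2^2\ll2^k\alpha$, by \eqref{eq:bessel} with $\fd=\OO$. Applying \eqref{eq:hyper} to $f=T_\rho^{-1}g$ gives $\|g\|_m^m\ll(2/\rho)^{km}\alpha$.
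\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\kappa=\bigotimes\kappa_\fp$ be a product of probability measures with uniform one-site marginals, satisfying the inequality in Lemma~\ref{lem:local}(iv) for all $\fp\nmid2\fs$. Let $g_v$ be partial lifts of subsets of $A$. If one of them involves only ideals of norm greater than $P$, then
\[
 \Bigl|\int\prod_vg_v(z_v)\,d\kappa\Bigr|\ll\alpha V^\varepsilon(\Nm\fs/P)^{1/30}.
\]
\end{lemma}

\begin{proof}
Let $g_u$ be that function. Conditional expectation given $(z_v)_{v\neq u}$ acts on functions of $z_u$ as a tensor product of contractions. Each of them fixes constants and preserves mean zero, and for $\fp\nmid2\fs$ it has norm at most $\Nm\fp^{-1/30}$ on functions of mean zero. The images of the components of $g_u$ are therefore orthogonal, and the image of $g_u$ has norm $\ll(\Nm\fs/P)^{1/30}\|g_u\|_2$. By H\"older's inequality and Lemma~\ref{lem:moments}, the integral is
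\[
 \ll(\Nm\fs/P)^{1/30}\|g_u\|_2\prod_{v\neq u}\|g_v\|_{2d-2}\ll(\Nm\fs/P)^{1/30}\alpha^{1/2}\alpha^{1/2}V^\varepsilon.\qedhere
\]
\end{proof}

We now compare $\mu$ with $\good$. For squarefree $\fs$ put $\eta_\fs=\prod_{\fp\mid\fs}\eta_\fp$. Keeping the box and replacing $\fa$ by $\fa\fs^2$ splits $C$ into $\Nm\fs^4$ cells $C'$ of volume $V/\Nm\fs^4$. We write $\E^{\fs}_{C'}$ for the average over them.

\begin{lemma}[Passing to subcells]\label{lem:subcells}
If $g_v$ is the lift of $A_v\subseteq A$ for each $v\in W$, then
\[
 \Bigl|\int\prod_vg_v(z_v)\,d(\mu-\good)\Bigr|
 \leq\sum_{1<\Nm\fs\leq V^{2\sigma}}\eta_\fs\max_v\E^\fs_{C'}Z(A_v,C')+O(\alpha V^{-\sigma}).
\]
\end{lemma}

\begin{proof}
Expanding $\good=\bigotimes(\mu_\fp-\bad_\fp)$ gives $\mu-\good=\sum_{\fs\neq\OO}\pm\eta_\fs\kappa_\fs$, where $\kappa_\fs$ has factors $\bad_\fp/\eta_\fp$ for $\fp\mid\fs$ and $\mu_\fp$ otherwise. Since $\sum\eta_\fs\Nm\fs<\infty$, H\"older's inequality and Lemma~\ref{lem:moments} bound the terms with $\Nm\fs>V^{2\sigma}$ by $O(\alpha V^{-\sigma})$ in total.

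Let $\Nm\fs\leq V^{2\sigma}$ and $Q'=(V/\Nm\fs^4)^{1/100}$. Replace $g_v$ by the partial lift $g_v'$ over the ideals $\fd\ft$ with $\fd\mid\fs$, $\ft$ coprime to $\fs$ and $\Nm\ft\leq Q'$. The two families agree up to norm $Q'$, so by Lemma~\ref{lem:trunc} the $\kappa_\fs$-integral changes by $O(\alpha V^{-\sigma})$. Apply Lemma~\ref{lem:chess} at the primes not dividing $\fs$, and then H\"older's inequality at those dividing $\fs$. This bounds the new integral by $\max_v\E_y\|g'_v(y,\cdot)\|^d$, where $y\in\OO/\fs^*$.

By \eqref{eq:special}, $g_v'(y,\cdot)$ is an average over the cells $C'$ in the class $y$. The term belonging to $C'$ is a translate of the lift of $A_v$ in $C'$, averaged over its coordinates at $\fs$. That averaging is itself an average of translations, and the seminorm is translation invariant. By convexity, $\E_y\|g_v'(y,\cdot)\|^d\leq\E^\fs_{C'}Z(A_v,C')$.
\end{proof}

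To use the absence of square differences, we approximate the local constraints by a function supported on actual squares. Fix a smooth function $\phi$, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/H,1]$. Put $\psi(n)=\prod_i\phi(n_i/X_i)$, and write $e(x)=\exp(2\pi i\sum_kx_k)$ for $x\in\R^r$. Multiplication in $\R^r$ is coordinatewise.

\begin{lemma}[From local to global squares]\label{lem:kernel}
Let $V$ be large. Let $\fl$ be squarefree and divisible by $2$, and suppose that $\fm=\fl^*$ has norm at most $Q$. Let $n_0\in\fa^2$ be such that $n_0/a_\fp^2$ is the square of a unit in $R_\fp$ for each $\fp\mid\fl$. For $n\in\fa^2$ put
\[
 \mathcal K(n)=\one_{n\equiv n_0\bmod\fm\fa^2}\sum_\ft\prod_{\fp\mid\ft}\bigl(E_\fp(n/a_\fp^2)-1\bigr),
\]
where $\ft$ runs over squarefree ideals coprime to $\fl$ with $\Nm\ft\leq Q$. Then there is a function $\mathcal S$ on $\fa^2$, supported on finitely many nonzero squares, such that
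\[
 \sup_{\lambda\in\R^r}\Bigl|\sum_{n\in\fa^2}\bigl(\psi(n)\mathcal K(n)-\mathcal S(n)\bigr)e(\lambda n)\Bigr|\ll VQ^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $s$ be the number of classes $m\in\fa/\fm\fa$ with $m^2\equiv n_0\bmod\fm\fa^2$. For $m\in\fa$ and $\ft$ as above, put
\[
 \nu_\ft(m)=\frac{\one_{m^2\equiv n_0\bmod\fm\fa^2}}s\prod_{\fp\mid\ft}\Bigl(\frac{\one_{m\notin\fp\fa}}{1-1/\Nm\fp}-1\Bigr),
 \qquad
 \mathcal S(n)=\frac{\psi(n)}{\Nm\fa}\sum_{m^2=n}|\Nm m|\sum_\ft\nu_\ft(m).
\]
Note that $|\nu_\ft|\leq1$.

\emph{Complete sums.} For $\xi\in K$ let $\fb=\{b\in\OO:b\xi\fa^2\subseteq\fD^{-1}\}$, and let $\fb'$ be its part coprime to $\fl$. Let $k(\xi)$ be the mean of $\mathcal K(n)e(\xi n)$ on $\fa^2$, and let $k'(\xi)$ be the mean of $\sum_\ft\nu_\ft(m)e(\xi m^2)$ on $\fa$. Only ideals $\ft\mid\fb'$ contribute to either mean, and only $\ft=\fb'$ contributes to $k$. Hence $|k|\leq1$, and $k(\xi)=0$ unless $\Nm\fb'\leq Q$ and $\fb\mid\fm\fb'$.

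Suppose that $\Nm\fb'\leq Q$. Then both sums over $\ft$ factor completely. Squaring sends Haar measure on $\OO_\fp^\times$ to Haar measure on its subgroup of squares, which is a union of classes modulo $\fp^*$. So the local factors agree, and $k(\xi)=k'(\xi)$. If $\Nm\fb'>Q$, each prime power $\fp^j$ exactly dividing $\fb'$ contributes at most $3\Nm\fp^{-j/2}$ to each term of $k'$, whence $k'(\xi)\ll(\Nm\fb')^{-1/3}$. In both cases
\begin{equation}\label{eq:complete}
 k(\xi)-k'(\xi)\ll Q^{-1/3}.
\end{equation}

\emph{Rational approximation.} Fix $\lambda$. For $\xi\in K$ put $\beta=\lambda-\xi$ and
\[
 h(\xi)=\Nm\fb\prod_i(1+X_i|\beta_i|).
\]
For distinct $\xi_1,\xi_2$, with ideals $\fb_1,\fb_2$, we have $|\Nm(\xi_1-\xi_2)|\gg1/\Nm(\fb_1\fb_2\fa^2)$. This gives $h(\xi_1)h(\xi_2)\gg V$, so at most one $\xi$ has $h(\xi)\leq V^{1/4}$. We call such a $\xi$ \emph{close}.

There is always a $\xi$ with $h(\xi)\ll V^{1/2}$. Indeed, for some $T\asymp V^{1/(2r)}$, Minkowski's theorem gives a nonzero pair $(b,c)\in\OO\times(\fa^2\fD)^{-1}$ with $|b_i|\leq T$ and $|b_i\lambda_i-c_i|\leq T/X_i$. If $b=0$, the norm of $c$ is too small for $c$ to be nonzero. So $b\neq0$, and $h(c/b)\leq(2T)^r$.

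\emph{Poisson summation.} Define
\[
 I(\beta,\zeta)=\frac1{\operatorname{covol}(\fa^2)}\int_{\R^r}\psi(m^2)\,|m_1\cdots m_r|\,e(\beta m^2-\zeta m)\,dm,
\]
and put $L_i=(1+X_i|\beta_i|)X_i^{-1/2}$. The integral factors into one-dimensional integrals. The second derivative test, and integration by parts when $|\zeta_i|/L_i$ is large, give
\begin{equation}\label{eq:osc}
 I(\beta,\zeta)\ll_tV\prod_i(1+X_i|\beta_i|)^{-1/2}(1+|\zeta_i|/L_i)^{-t}
\end{equation}
for every fixed $t$. Moreover $I(\beta,0)=\operatorname{covol}(\fa^2)^{-1}\int\psi(n)e(\beta n)\,dn\ll_tV\prod_i(1+X_i|\beta_i|)^{-t}$.

On the one hand,
\begin{equation}\label{eq:model}
 \sum_n\psi(n)\mathcal K(n)e(\lambda n)=\sum_{\xi\in K}k(\xi)I(\lambda-\xi,0).
\end{equation}
Here only the $O(Q^2)$ ideals $\fb$ of norm at most $Q^2$ occur. By \eqref{eq:count}, each has $O(1)$ points $\xi$ in any box with sides $1/X_i$. A point that is not close has $\prod_i(1+X_i|\beta_i|)>V^{1/5}$, so such points contribute $O(1)$ in total.

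On the other hand, for any $\xi\in K$,
\begin{equation}\label{eq:actual}
 \sum_n\mathcal S(n)e(\lambda n)=\sum_\ft\sum_{\zeta\in(\fa\fb\fm\ft\fD)^{-1}}\gamma_\ft(\xi,\zeta)I(\beta,\zeta),
\end{equation}
where $\gamma_\ft(\xi,\zeta)$ is the mean of $\nu_\ft(m)e(\xi m^2+\zeta m)$ on $\fa$. By differencing, the mean of $e(\xi m^2+\zeta m)$ is $O(\Nm\fb^{-1/2})$. Expanding $\nu_\ft$ in characters modulo $\fm\ft\fa$ therefore gives $\gamma_\ft\ll\Nm(\fm\ft)^{1/2}\Nm\fb^{-1/2}\leq Q\,\Nm\fb^{-1/2}$. Put $\Delta=Q^2h(\xi)V^{-1/2}$. A box with sides $L_i$ contains $O(1+\Delta)$ points $\zeta$, and each $\zeta\neq0$ has $\prod_i|\zeta_i|/L_i\gg1/\Delta$.

If there is a close $\xi$, use it in \eqref{eq:actual}. Then $\Delta\leq V^{-1/5}$, so by \eqref{eq:osc} the sum is $k'(\xi)I(\beta,0)+O(1)$. Now \eqref{eq:model} and \eqref{eq:complete} give the result. Otherwise \eqref{eq:model} is $O(1)$, and we use a $\xi$ with $V^{1/4}<h(\xi)\ll V^{1/2}$. Then \eqref{eq:actual} is $O(Q^4Vh(\xi)^{-1/2})=O(VQ^{-1/3})$.
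\end{proof}

Divide every side of $B$ into $H$ equal parts, obtaining boxes $B_j$ with $j\in\{0,\ldots,H-1\}^r$. A \emph{chain} is a maximal progression of indices with common difference $(2,\ldots,2)$. The chains partition the indices, and there are at most $2rH^{r-1}$ of them. If $j$ precedes $j'$ in a chain, then $\psi=1$ on $B_{j'}-B_j$.

\begin{lemma}[Cancellation along a chain]\label{lem:cancel}
Let $A$ be square-difference-free, and let $g_v$ be the lift of $A_v\subseteq A$. Suppose that $A_u\subseteq B_j$ and $A_{\tau u}\subseteq B_{j'}$ for some $u\in W$, where $j$ precedes $j'$ in a chain. Then $\int\prod_vg_v(z_v)\,d\good\ll\alpha V^{-\sigma}$.
\end{lemma}

\begin{proof}
We may assume that $V$ is large, and we may normalise $\good$, whose mass is at most $1$. Put $P=Q^{1/(60d)}$. By Lemma~\ref{lem:trunc}, we can discard all ideals of norm greater than $P$ at the sites other than $u$ and $\tau u$, with error $O(\alpha V^\varepsilon P^{-1/30})$.

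Expand the functions at these sites into their components. We get $O(P^d)$ terms. In each of them the product of the components is $O(P^d)$, and depends only on the coordinates at a squarefree ideal $\fl$, divisible by $2$, with $\Nm\fl^*\ll P^d$. In such a term, replace $g_u$ and $g_{\tau u}$ by the partial lifts over the ideals $\fd\ft$ with $\fd\mid\fl$, $\ft$ coprime to $\fl$ and $\Nm\ft\leq Q$. By Lemma~\ref{lem:trunc}, this costs $O(\alpha V^\varepsilon Q^{-1/30})$.

Now condition on all labels at the primes dividing $\fl$, and let $y,y'$ be the labels at $u,\tau u$. Then $y'-y$ is the square of a unit. At every other prime the pair $(z_u,z_{\tau u})$ has density $E_\fp(z_{\tau u}-z_u)$, by parts (i) and (ii) of Lemma~\ref{lem:local}. By \eqref{eq:special}, the conditional mean of the product of the two partial lifts is
\[
 \Bigl(\frac{\Nm\fl^*}V\Bigr)^2\sum_{x\in A_u^y,\ x'\in A_{\tau u}^{y'}}\psi(x'-x)\mathcal K(x'-x),
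\]
with $\mathcal K$ as in Lemma~\ref{lem:kernel} and $n_0$ determined by $y'-y$. Since $\mathcal S$ vanishes on $A-A$, that lemma and Parseval's identity bound the double sum by $O(VQ^{-1/3}|A|)$. Altogether the integral is
\[
 \ll\alpha\bigl(V^\varepsilon P^{-1/30}+V^\varepsilon P^dQ^{-1/30}+P^{4d}Q^{-1/3}\bigr)\ll\alpha V^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is \eqref{eq:lower}. A prime above $2$ has norm at most $2^r$, so \eqref{eq:hyp} ensures that $(d-1)/r<\sigma$. Fix $0<a<(d-1)/r$, and choose $H\geq2$ so that
\begin{equation}\label{eq:H}
 (2r)^{d-1}H^{ra-(d-1)}\leq\tfrac18 .
\end{equation}
Since $4a<1/4$, Lemma~\ref{lem:local}(iii) and \eqref{eq:hyp} show that
\[
 \eta:=\sum_{\fs\neq\OO}\eta_\fs\Nm\fs^{4a}
\]
is at most an absolute constant times $\delta$.

We claim that, for a suitable $M$, every cell $C$ and every square-difference-free set $A$ in it \emph{that lies in the boxes of one chain} satisfy
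\begin{equation}\label{eq:claim}
 Z(A,C)\leq M\alpha V^{-a}.
\end{equation}
If this holds for a cell, then splitting an arbitrary square-difference-free set among the chains, and using the triangle inequality and convexity, gives
\begin{equation}\label{eq:general}
 Z(A,C)\leq(2rH^{r-1})^{d-1}M\alpha V^{-a}.
\end{equation}
For $V\leq H^r$ the claim follows from Lemma~\ref{lem:moments} if $M$ is large. So let $V>H^r$, and assume the claim for cells of volume at most $V/2$. No implied constant below depends on $M$.

Let $A$ lie in the boxes of the chain $\mathcal L$, and put $\Theta=M\alpha V^{-a}$. For $J\subseteq\mathcal L$ let $g_J$ be the lift in $C$ of $A\cap\bigcup_{j\in J}B_j$. Choose $J_0\subseteq\mathcal L$ maximising $\|g_J\|^d$, and call the maximum $\Phi$. It suffices to prove that $\Phi\leq\Theta$. Partition $J_0$ into possibly empty sets $J_1,\ldots,J_k$, and for $\pi:W\to\{1,\ldots,k\}$ put
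\[
 \Lambda(\pi)=\int\prod_vg_{J_{\pi(v)}}(z_v)\,d\mu .
\]
By Lemma~\ref{lem:chess}, $|\Lambda(\pi)|\leq\Phi$.

Suppose first that $\pi$ is not constant on some $\tau$-orbit. Expand the $20$ functions on that orbit into single boxes. Each of the at most $H^{20}$ resulting cyclic sequences of boxes is nonconstant, so it ascends somewhere. By Lemma~\ref{lem:cancel}, the integral against $\good$ is $O(\alpha V^{-\sigma})$. The cells $C'$ of Lemma~\ref{lem:subcells} have the same chains as $C$, and the densities of $A$ in them have average $\alpha$. Hence that lemma and the induction hypothesis give
\begin{equation}\label{eq:mixed}
 |\Lambda(\pi)|\leq\mathcal E:=\eta\Theta+C_1\alpha V^{-\sigma},
\end{equation}
where $C_1$ depends only on $K$ and $H$.

Next suppose that $\pi$ is constant on $\tau$-orbits but not on $W$. Then $\pi(\theta v)\neq\pi(v)$ for some reflection $\theta$ and some $v$. The orbit of $v$ meets both halves of the cut, and $\theta$ commutes with $\tau$. So the fold $\pi^+$ takes both values $\pi(v)$ and $\pi(\theta v)$ on this orbit, and \eqref{eq:mixed} applies to it. By \eqref{eq:fold}, we conclude that $|\Lambda(\pi)|\leq\sqrt{\mathcal E\Phi}$ for \emph{every} nonconstant $\pi$. As $\Phi=\sum_\pi\Lambda(\pi)$, it follows that
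\begin{equation}\label{eq:split}
 \Bigl|\Phi-\sum_{i=1}^k\|g_{J_i}\|^d\Bigr|\leq k^d\sqrt{\mathcal E\Phi}.
\end{equation}

We want this for the partition into single boxes, but with a constant independent of $H$. Assign each element of $J_0$ to one of the $k$ parts uniformly and independently. The expected value of the sum in \eqref{eq:split} is $f(1/k)$, where
\[
 f(t)=\sum_{j:W\to J_0}t^{|j(W)|-1}\int\prod_vg_{\{j(v)\}}(z_v)\,d\mu
\]
is a polynomial of degree less than $d$. Lagrange interpolation of $f-\Phi$ at $1,1/2,\ldots,1/d$ gives $|\Phi-f(0)|\leq C_0\sqrt{\mathcal E\Phi}$ with $C_0$ absolute. Therefore
\begin{equation}\label{eq:subadd}
 \Phi\leq2f(0)+C_0^2\mathcal E=2\sum_{j\in J_0}\|g_{\{j\}}\|^d+C_0^2\mathcal E .
\end{equation}

Let $C(j)$ be the cell with box $B_j$ and the same coset as $C$. It has volume $V/H^r$, and the densities of $A$ in these cells sum to $H^r\alpha$. Apart from the ideals of norm greater than $(V/H^r)^{1/100}$, the function $g_{\{j\}}$ is $H^{-r}$ times the lift of $A$ in $C(j)$. By Lemma~\ref{lem:trunc}, by \eqref{eq:general} for the cells $C(j)$, and by \eqref{eq:H},
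\[
 f(0)\leq H^{-rd}(2rH^{r-1})^{d-1}M\cdot H^r\alpha\,(V/H^r)^{-a}+O(\alpha V^{-\sigma})
 \leq\tfrac18\Theta+O(\alpha V^{-\sigma}).
\]
We take $\delta$ so small that $C_0^2\eta\leq1/4$. Then \eqref{eq:subadd} gives $\Phi\leq\Theta/2+O(\alpha V^{-\sigma})$. Since $a<\sigma$, this is at most $\Theta$ when $M$ is large, which proves \eqref{eq:claim}.

Apply \eqref{eq:density} and \eqref{eq:general} with $\fa=\OO$ and $B=[-X,2X)^r$. We get $\alpha^d\ll\alpha V^{-a}$, that is,
\[
 |A|\ll X^{r-ra/(d-1)} .
\]
Letting $a$ approach $(d-1)/r$ proves the upper bound.

Finally, let $K=\mathbb Q(\cos(2\pi/\ell))$ with $\ell$ a large prime. Only $\ell$ ramifies, and the single prime above it has norm $\ell$. Every other prime ideal has norm $\equiv\pm1\pmod\ell$, and at most $r$ prime ideals share a norm. So the second sum in \eqref{eq:hyp} is $O(\ell^{-2})$. If the primes above $2$ have norm $2^n$, the first sum is at most $\ell2^{-n/4}$, which is at most $1/\ell$ unless $2^n<\ell^8$. An exceptional $\ell\leq x$ thus divides $\prod_{n\leq8\log_2x}(4^n-1)$, and this number has $O(\log^2x)$ prime factors.
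\end{proof}

\section{Discussion of the hypotheses}\label{sec:discussion}

Theorem~\ref{thm:main} applies in every sufficiently large degree $r$. If all rational primes up to $r$ are inert in $K$, the left side of \eqref{eq:hyp} is $O(1/r)$, and totally real fields with this property exist by weak approximation. The proof also gives $|A|\ll V^{1-1/r+\varepsilon}$ in axis-parallel boxes of volume $V\geq1$ and arbitrary shape. We have made no attempt to obtain a reasonable value of $\delta$.

Some hypothesis is necessary, since the conclusion is false for $K=\mathbb Q$. The remarks that follow are heuristic. Krachun's exponent is the solution $\gamma$ of
\[
 (1-\gamma)+\sum_i\Bigl(1-(2\gamma-1)\frac{\log p_i}{\log t_i}\Bigr)=1,
\]
where $t_i$ is the length of his Paley chain modulo $p_i$. One can read this as saying that the real place and ten finite places share the cost of a single constraint on the sum of the ranks. With $r$ real places the first term becomes $r(1-\gamma)$. At $\gamma=1-1/r$ with $r$ large, the term of every Paley chain is negative, so the finite places should be of no use. This suggests that the conclusion of Theorem~\ref{thm:main} holds in all totally real fields beyond some modest degree. Our proof does not reach that far, because it needs the exceptional masses $\eta_\fp$ to have a very small sum. Over $\mathbb Q$, where the small primes do contribute, both the value and the existence of the exponent remain open.

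\end{document}
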